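\documentclass[onecolumn,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,slashed,hyperref}
\newcommand{\sect}[1]{\medskip\noindent{\it \textbf{#1} ---}}
\newcommand{\as}{a_s}
\newcommand{\cD}{{\cal D}}
\allowdisplaybreaks

\begin{document}
\title{Extracting Quark and Gluon Distribution Functions from Lattice QCD Calculations at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parton distribution functions (PDFs) are related to coordinate-space ``lattice cross sections'' by perturbative coefficient functions. These have been known at next-to-next-to-next-to-leading order (N$^3$LO) for flavor nonsinglet quarks, but only at next-to-leading order for the gluon. We use pairs of local operators to build a set of lattice cross sections that separates all unpolarized quark, antiquark and gluon distributions. The gluon is probed by two traces of the energy-momentum tensor. We show to all orders that the coefficient functions follow in closed form from those of inclusive deep-inelastic scattering, with running coupling and quark-gluon mixing included. Combined with published multiloop results, this gives the complete matching at N$^3$LO for every parton, and at N$^4$LO for the lowest nonsinglet moments.
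\end{abstract}

\maketitle

\sect{Introduction}
Predictions of Quantum Chromodynamics (QCD) for hadron collisions depend on the parton distribution functions (PDFs) $f_i(x,\mu^2)$, $i=q,\bar q,g$. PDFs are defined on the light cone, which lattice QCD (LQCD) cannot reach directly. Ji proposed to approach them through equal-time quasi-PDFs \cite{Ji}. Ma and Qiu proposed a global analysis of good ``lattice cross sections'' (LCSs): hadronic matrix elements that are calculable in LQCD, have a continuum limit, and factorize into PDFs \cite{MQ1}. They derived the factorization of the quasi-quark distribution, and its coefficient function at next-to-leading order (NLO). Factorization in coordinate space, including that of two-current correlators, was developed in Refs.~\cite{Rad,MQ2,Izubuchi}.

The accuracy of such an analysis is limited by its least known coefficient function. For quark correlators with a Wilson line, the flavor nonsinglet coefficient is known at NNLO \cite{NNLO} and N$^3$LO \cite{N3LO}, and the flavor-changing quark coefficient at two loops \cite{CWZ}. To our knowledge, the gluon coefficients and quark-gluon mixing are known only at NLO \cite{gluonNLO,MN}. The same is true of the kernels used to extract PDFs from two-current correlators \cite{Sufian,Zhang}. Gradient-flow matching has reached NNLO for the momentum fractions and six nonsinglet moments \cite{flow}. Meanwhile, the four-loop splitting functions needed for N$^3$LO evolution have become available \cite{P4}.

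In this paper, we bring a complete set of unpolarized LCSs to N$^3$LO. This is two orders beyond the existing accuracy for the gluon and for the full singlet sector. We also obtain the lowest nonsinglet moments at N$^4$LO, one order beyond Ref.~\cite{N3LO}. We do this by choosing LCSs, including a new one for the gluon, whose coefficient functions can be solved exactly in terms of those of inclusive deep-inelastic scattering (DIS).

The closest earlier work is that of Braun and M\"uller \cite{BM}. They used conformal symmetry and two-loop DIS coefficients to obtain, at NNLO, a nonsinglet coordinate-space correlator for the pion distribution amplitude. The $\lambda=2$ case of the gamma-function ratio in Eq.~(\ref{eq:w}) below appears in their Eq.~(3.12). The Fourier relation between the light-cone expansion and DIS moments goes back to Ref.~\cite{CHM}, and lattice studies of the momentum-space Compton amplitude use DIS coefficients directly \cite{Compton}. A scalar probe of gluons is a known device in perturbative DIS \cite{FP,Soar}. All multiloop integrals that enter our results were calculated in the DIS papers cited below. Our contributions are the gluon LCS, the all-order solution for the full set with mixing and running coupling, and the resulting coefficient functions.

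\sect{Lattice cross sections of two local operators}
Let $\xi$ be a spacelike separation, $r^2=-\xi^2$, and $\omega=P\cdot\xi$ for a hadron with $P^2=M^2$. We write $\langle\cdots\rangle$ for the connected, spin-averaged forward matrix element of a time-ordered product. We use the $\overline{\rm MS}$ scheme with $n_f\geq3$ light flavors, and
\begin{equation}
\as=\frac{\alpha_s}{4\pi},\qquad \frac{d\as}{d\ln\mu^2}=-\as B,\qquad
B=\sum_{i\geq0}\beta_i\as^{i+1},\qquad \beta_0=\frac{11}{3}C_A-\frac23 n_f .
\end{equation}
For two different flavors $q$ and $q'$, let $V^\mu=\bar q'\gamma^\mu q$ and $A^\mu=\bar q'\gamma^\mu\gamma_5q$. Let $\Theta$ be the trace of the energy-momentum tensor with its vacuum value subtracted. It is independent of $\mu$ and, up to quark mass terms, equals $-\frac12B\,G^2$, where $G^2$ is the renormalized operator $G^a_{\mu\nu}G^{a\mu\nu}$ \cite{trace}. We define four LCSs as the parts even in $\omega$ of the functions $\sigma_X$ in
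\begin{align}
\sigma_V&=-\tfrac12\pi^2r^4\,\langle V^{\dagger\mu}(\xi)V_\mu(0)\rangle, &
\sigma_T&=\pi^2r^4\,\langle e\cdot V^\dagger(\xi)\;e\cdot V(0)\rangle,\nonumber\\
\epsilon^{\mu\nu\alpha\beta}\xi_\alpha P_\beta\,\sigma_A&=\eta\,\pi^2r^4\,\langle V^{\dagger[\mu}(\xi)A^{\nu]}(0)\rangle, &
\sigma_G&=\tfrac1{16}\pi^2r^6\,\langle\Theta(\xi)\Theta(0)\rangle .
\label{eq:def}
\end{align}
Here $e^2=-1$ and $e\cdot P=e\cdot\xi=0$. The square brackets denote the antisymmetric part, and the sign $\eta$ is chosen to make the tree-level coefficient positive. Quark correlators of these types were considered in Refs.~\cite{MQ2,Sufian,Zhang}.

With $\xi_0=0$, these are equal-time matrix elements and are calculable in Euclidean space. For $r>0$, their continuum limit requires only the renormalization of each local operator. The currents are normalized by their Ward identities. The lattice version of $\Theta$ needs the usual subtraction of lower-dimensional scalars, and can be normalized by $\langle\Theta\rangle=2M^2$. There is no Wilson line to renormalize.

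At tree level, we contract one pair of fields with the free propagator, $i\slashed{\xi}/(2\pi^2r^4)$ or $-g_{\mu\nu}/(4\pi^2r^2)$. For the gluon, this gives
\begin{equation}
G^2(\xi)G^2(0)\to16\,G^{\mu\nu}(\xi)G^{\rho}{}_{\nu}(0)\,\partial_\mu\partial_\rho\frac1{4\pi^2r^2}
=\frac{32}{\pi^2r^6}\,\xi_\mu\xi_\rho\, G^{\mu\nu}(\xi)G^{\rho}{}_{\nu}(0)+\text{higher twist}.
\label{eq:treeG}
\end{equation}
At leading twist, $\xi_\mu\xi_\rho\langle G^{\mu\nu}(\xi)G^\rho{}_\nu(0)\rangle=-2\omega^2\int_0^1dx\,xg(x)\cos x\omega$. With $q^\pm=q\pm\bar q$, the tree-level LCSs are
\begin{gather}
\sigma_V=\sigma_T=-\omega\int_0^1dx\,(q^++q'^+)\sin x\omega,\qquad
\sigma_A=\int_0^1dx\,(q^-+q'^-)\cos x\omega,\nonumber\\
\sigma_G=-B^2\omega^2\int_0^1dx\,xg\cos x\omega .
\label{eq:tree}
\end{gather}
For $n_f\geq3$, the pair sums determine every $q^\pm$. Thus $\sigma_A$, $\sigma_G$ and either of $\sigma_{V,T}$ separate all unpolarized PDFs at tree level, and hence order by order in $\as$.

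\sect{Factorization and its all-order coefficients}
Let $f(n)$ be the column vector of moments $\int_0^1dx\,x^{n-1}f_i(x,\mu^2)$. For $X=V,T,G$, we take even $n\geq2$ and $f_i\in\{q^+,g\}$. For $X=A$, we take odd $n\geq1$ and $f_i\in\{q^-\}$. The moments evolve as $df/d\ln\mu^2=-\gamma f$, with the matrix $\gamma=\sum_{i\geq0}\gamma_i\as^{i+1}$. We set
\begin{equation}
(\lambda,p)=(2,0)\ \ \text{for }V,T,A,\qquad(\lambda,p)=(3,2)\ \ \text{for }G,\qquad m=n+2-\lambda\geq1,
\end{equation}
and $L=\ln(\mu^2r^2e^{2\gamma_E}/4)$. We will show that
\begin{equation}
\sigma_X=B^p\sum_n\frac{h_n}{\Gamma(m)}\,K_X(n,L)\,f(n)+O(r^2),
\label{eq:fac}
\end{equation}
where the row vector $K_X$ is given to all orders by
\begin{equation}
K_X=\sum_{k\geq0}\frac{Y_k}{k!}\,\cD^kC_X,\qquad
\cD C\equiv-\as B\frac{\partial C}{\partial\as}-C\Big(\gamma+p\,\as\frac{dB}{d\as}\Big).
\label{eq:master}
\end{equation}
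The numbers $Y_k$ are generated by
\begin{equation}
\sum_{k\geq0}\frac{(-u)^k}{k!}Y_k=e^{uL}w(u),\qquad
w(u)=e^{-2\gamma_Eu}\,\frac{\Gamma(\lambda-u)\,\Gamma(m)}{\Gamma(\lambda)\,\Gamma(m+u)},
\label{eq:w}
\end{equation}
and
\begin{equation}
C_V=C_2-\tfrac32C_L,\qquad C_T=C_2-C_L+\tfrac12(n-\cD)^{-1}C_L,\qquad C_A=C_3,\qquad C_G=C_\phi .
\label{eq:CX}
\end{equation}
Here $C_{2,L,3}$ are the spin-$n$ DIS coefficients of the structure functions $F_{2,L,3}$ for the chosen currents, and $C_\phi$ is that for a scalar coupled to $G^2$. All are taken at $\mu^2=Q^2$, with their nonzero tree-level entries normalized to one. Since $\cD$ raises the order in $\as$, the sum over $k$ and the expansion of $(n-\cD)^{-1}$ terminate at each order.

For $V$ and $G$, the kinematic factor is $h_n=i^nH_n$, where
\begin{equation}
H_n(\xi)=\xi_{\mu_1}\cdots\xi_{\mu_n}\big(P^{\mu_1}\cdots P^{\mu_n}-\text{traces}\big)
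=\sum_{j\leq n/2}\binom{n-j}{j}\Big(\frac{M^2r^2}{4}\Big)^j\omega^{n-2j}.
\end{equation}
For $A$, it is $h_n=i^{n-1}\partial_\omega H_n/n$. These factors contain all target mass corrections at twist two, as in Ref.~\cite{Nachtmann}. For $T$, we use $h_n=(i\omega)^n$ and leave the target mass in the remainder. The remainder $O(r^2)$ is understood at fixed $\omega$ and up to logarithms.

We start, as in Ref.~\cite{MQ2}, from the operator product expansion (OPE), which holds to all orders in perturbation theory \cite{OPE}. Since $P$ is the only vector available, only symmetric traceless operators have nonzero spin-averaged forward matrix elements. By dimensional analysis, an operator of twist $\tau$ contributes to $\sigma_X$ at order $r^{\tau-2}$. The twist-three operators are chirally odd and come with a further factor of $r$ times a quark mass. So only the twist-two operators, whose matrix elements are the $f(n)$, contribute at leading power.

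A spin-$n$ operator gives a single scalar structure, $H_n(\xi)$. It also gives a single parity-odd structure with two indices,
$\epsilon^{\mu\nu\alpha\beta}\xi_\alpha\partial_\beta H_n=\epsilon^{\mu\nu\alpha\beta}\xi_\alpha P_\beta\,\partial_\omega H_n$.
This establishes the form of Eq.~(\ref{eq:fac}) for $V$, $A$ and $G$, with $K_X$ a polynomial in $L$ at each order. We treat $T$ separately below.

To find $K_X$, we Fourier transform each Wilson coefficient separately. Both structures above are harmonic homogeneous polynomials of degree $n$, the second because Lorentz generators commute with $\Box$. The Gaussian average of a harmonic polynomial $H$ equals its value at the center. Hence, in Euclidean space,
\begin{equation}
\int d^4\xi\,e^{iq\cdot\xi-s\xi^2}H(\xi)=\frac{\pi^2}{s^2}\Big(\frac{i}{2s}\Big)^nH(q)\,e^{-q^2/4s}.
\end{equation}
We integrate over $s$ with weight $s^{\rho-1}/\Gamma(\rho)$ and return to Minkowski notation, with $Q^2=-q^2>0$. For $0<{\rm Re}\,\rho<n+2$, this gives the standard formula
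\begin{equation}
i\int d^4\xi\,e^{iq\cdot\xi}\,\frac{i^nH(\xi)}{(r^2)^\rho}
=\pi^24^{2-\rho}\,\frac{\Gamma(n+2-\rho)}{\Gamma(\rho)}\,\frac{2^nH(q)}{(Q^2)^{n+2-\rho}},
\label{eq:FT}
\end{equation}
where the singularity at $\xi=0$ is defined by continuation in $\rho$ when necessary. Any other covariant definition at $\rho=\lambda$ would differ by a contact term $H(\partial)\Box^j\delta^4(\xi)$. Its dimension requires $n+j=\lambda-2$, which is impossible for $m\geq1$. The transform is therefore unambiguous. Setting $\rho=\lambda-u$ with $u$ near zero, we obtain
\begin{equation}
i\int d^4\xi\,e^{iq\cdot\xi}\,\frac{i^nH(\xi)\,e^{uL}}{\Gamma(m)\,(r^2)^\lambda}
=\frac{\pi^24^{2-\lambda}}{\Gamma(\lambda)}\,\frac{2^nH(q)}{(Q^2)^{m}}\;\frac{e^{-ut}}{w(u)},\qquad t=\ln\frac{Q^2}{\mu^2}.
\label{eq:FT2}
\end{equation}
Derivatives at $u=0$ give the transform of every power of $L$. Because $w(0)=1$, the map from polynomials in $L$ to polynomials in $t$ is triangular and invertible. Its inverse is $e^{-ut}\to e^{uL}w(u)$, that is,
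\begin{equation}
t^k\to Y_k .
\label{eq:rule}
\end{equation}
No hadronic matrix element has been integrated over large $r$ or small $Q$ in this step.

The transformed Wilson coefficients are, by definition, those of the momentum-space OPE from which the DIS coefficients are calculated \cite{moments,Soar}. They can be identified at $P^2=0$, since null vectors determine a symmetric traceless tensor. For the vector currents, the even-$n$ part of that OPE is
\begin{align}
i\int d^4\xi\,e^{iq\cdot\xi}\langle V^{\dagger\mu}(\xi)V^\nu(0)\rangle
=\sum_n\Big(\frac{2P\cdot q}{Q^2}\Big)^n\bigg[&\Big(g^{\mu\nu}+\frac{q^\mu q^\nu}{Q^2}\Big)C_L(t)\nonumber\\
&-\Big(g^{\mu\nu}-\frac{P^\mu q^\nu+P^\nu q^\mu}{P\cdot q}-\frac{Q^2P^\mu P^\nu}{(P\cdot q)^2}\Big)C_2(t)\bigg]f(n).
\label{eq:DIS}
\end{align}
Contracting with $-\frac12g_{\mu\nu}$ gives $C_2-\frac32C_L$. In the other two cases, $(2P\cdot q/Q^2)^nf(n)$ is multiplied by $\epsilon^{\mu\nu\alpha\beta}q_\alpha P_\beta\,C_3(t)/P\cdot q$ and by $Q^2B^2C_\phi(t)$, up to constants independent of $n$ and $\as$. These are exactly the structures in Eq.~(\ref{eq:FT2}), and Eq.~(\ref{eq:tree}) fixes the constants. Thus $K_X$ is obtained by applying Eq.~(\ref{eq:rule}) to $C_X(t)$.

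For $T$, contracting Eq.~(\ref{eq:DIS}) with $e_\mu e_\nu$ gives $C_2-C_L+C_L(e\cdot q)^2/Q^2$. The first two terms transform as before. For the last, we replace $C_L(t)$ by $e^{-ut}$ and use Eq.~(\ref{eq:FT}) with $\rho=1-u$. The factor $(e\cdot q)^2$ becomes $-(e\cdot\partial)^2$, which equals $-2\,\partial/\partial r^2$ when $e\cdot\xi=e\cdot P=0$. Relative to the other terms, the result has the extra factor
\begin{equation}
\frac{2(1-u)}{4}\,\frac{\Gamma(1-u)}{\Gamma(n+1+u)}\,\frac{\Gamma(n+u)}{\Gamma(2-u)}=\frac1{2(n+u)},
\label{eq:Tfactor}
\end{equation}
in which $u$ acts as $-\partial_t$.

It remains to find the $t$ dependence. The operators $V$, $A$ and $\Theta$ do not depend on $\mu$, and there are no contact terms. Hence $B^pC(t)f(n)$ is independent of $\mu$. Using $d\ln B/d\ln\mu^2=-\as\,dB/d\as$, we find
\begin{equation}
\partial_tC(t)=\cD C(t),\qquad C(t)=\sum_{k\geq0}\frac{t^k}{k!}\,\cD^kC(0).
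\end{equation}
Applying Eqs.~(\ref{eq:rule}) and (\ref{eq:Tfactor}) now gives Eqs.~(\ref{eq:master}) and (\ref{eq:CX}), which completes the derivation.

Ref.~\cite{Sufian} stresses that the Fourier transform should be done in $4-2\epsilon$ dimensions, so one may ask whether $O(\epsilon)$ terms of the DIS coefficients are needed. They are not. The operator renormalization constants do not depend on $q$ or $\xi$, and so commute with the transform. In $4-2\epsilon$ dimensions, $w(u)$ changes only by $\lambda\to\lambda-\epsilon$ at fixed $m$, and is analytic at $u=\epsilon=0$. It acts on renormalized coefficients, which have no poles, so we may set $\epsilon=0$ first.

\sect{The coefficient functions at N$^3$LO}
Expanding $\ln w(u)$ with the harmonic sums $S_k(N)=\sum_{j=1}^Nj^{-k}$, we have
\begin{equation}
Y_1=\kappa_1,\quad Y_2=\kappa_1^2+\kappa_2,\quad Y_3=\kappa_1^3+3\kappa_1\kappa_2+\kappa_3,\quad
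Y_4=\kappa_1^4+6\kappa_1^2\kappa_2+4\kappa_1\kappa_3+3\kappa_2^2+\kappa_4,
\end{equation}
where
\begin{align}
\kappa_1&=S_1(m-1)+S_1(\lambda-1)-L, & \kappa_2&=S_2(m-1)-S_2(\lambda-1),\nonumber\\
\kappa_3&=2S_3(m-1)+2S_3(\lambda-1)-4\zeta_3, & \kappa_4&=6S_4(m-1)-6S_4(\lambda-1).
\end{align}
Write $C_X=\sum_lc_l\as^l$ and $K_X=\sum_lk_l\as^l$. On a row vector $c$ that is independent of $\as$,
\begin{equation}
\cD(\as^jc)=-\sum_{i\geq0}\as^{i+j+1}\,c\,U_{ij},\qquad U_{ij}=\gamma_i+[\,j+p(i+1)\,]\beta_i .
\label{eq:U}
\end{equation}
Equation~(\ref{eq:master}) then gives $k_0=c_0$ and, with the matrices in the order shown,
\begin{align}
k_1={}&c_1-Y_1\,c_0U_{00},\nonumber\\
k_2={}&c_2-Y_1\,(c_1U_{01}+c_0U_{10})+\tfrac12Y_2\,c_0U_{00}U_{01},\nonumber\\
k_3={}&c_3-Y_1\,(c_2U_{02}+c_1U_{11}+c_0U_{20})\nonumber\\
&+\tfrac12Y_2\,\big[(c_1U_{01}+c_0U_{10})U_{02}+c_0U_{00}U_{11}\big]-\tfrac16Y_3\,c_0U_{00}U_{01}U_{02}.
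\label{eq:N3LO}
\end{align}

Every quantity on the right is known exactly for all $n$ in the stated ranges:
\begin{itemize}
\item The quark and gluon entries of $C_\phi$ are given through $\as^3$ in Sec.~3 and Appendix~A of Ref.~\cite{Soar}. The quark entry multiplies $\Sigma=\sum_qq^+$.
\item $C_2$ and $C_L$ are given through $\as^3$ in Ref.~\cite{VVM}. For our currents, $Cf=C_{\rm ns}(q^++q'^+)+(2/n_f)(C_{\rm ps}\Sigma+C_g\,g)$. The flavor classes $fl_{11}$ and $fl_{11}^g$, in which the two currents sit on different quark lines, are absent because $q\neq q'$.
\item $C_3$ is given through $\as^3$ in Ref.~\cite{MVV3}. Its $fl_{02}$ part multiplies $(2/n_f)\sum_qq^-$, and the rest multiplies $q^-+q'^-$.
\item $\gamma_{0,1,2}$ are given in Ref.~\cite{P3}. The prefactor $B^2$ needs the four-loop beta function \cite{beta}.
\end{itemize}
Equation~(\ref{eq:N3LO}) is therefore the complete N$^3$LO matching for all four LCSs.

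To express it in momentum fractions, let $K(n)=\int_0^1dy\,y^{n-1}K(y)$ and $D_j=[\ln^j(1-y)/(1-y)]_+$. The beta integral gives
\begin{equation}
\frac{\Gamma(m)\Gamma(1+u)}{\Gamma(m+u)}=\int_0^1dy\,y^{m-1}\Big[\delta(1-y)+\sum_{j\geq0}\frac{u^{j+1}}{j!}D_j\Big].
\end{equation}
With $\bar Y_k$ the value of $Y_k$ at $m=1$, it follows that
\begin{equation}
Y_k(y)=y^{2-\lambda}\Big[\bar Y_k\,\delta(1-y)+\sum_{j=1}^k(-1)^j\,j\binom kj\bar Y_{k-j}\,D_{j-1}\Big].
\label{eq:Yy}
\end{equation}
Products in Eq.~(\ref{eq:N3LO}) become Mellin convolutions $\otimes$, and $-\gamma_i$ becomes the splitting function. Each $k_l(y)$ is then a sum of $\delta(1-y)$, the $D_j$, and a function that is integrable with weight $y$ (weight $1$ for $A$). The Taylor series of sine and cosine converge uniformly with their derivatives on bounded intervals. We may thus sum Eq.~(\ref{eq:fac}) under the integral for any $\omega$. Moving the target mass terms into the remainder, we obtain
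\begin{equation}
\sigma_X=\sum_i\int_0^1dx\,f_i(x,\mu^2)\int_0^1dy\,K_{X,i}(y,L)\,\Phi_X(xy)+O(r^2),
\label{eq:conv}
\end{equation}
with $\Phi_{V,T}(z)=-\omega\sin z\omega$, $\Phi_A(z)=\cos z\omega$ and $\Phi_G(z)=-B^2\omega^2z\cos z\omega$.

We illustrate the convolutions with the first order of $\sigma_G$. Let $\ell=\ln[(1-y)/y]$, $R_q=2-2y+y^2$ and $R_g=-2y+y^2-y^3$. Equations~(3.5) and (3.6) of Ref.~\cite{Soar} read
\begin{align}
y\,c_{1,q}&=C_F\,(2R_q\ell-3+2y^2),\nonumber\\
y\,c_{1,g}&=4C_A\Big(D_1-\frac{\ln y}{1-y}+R_g\ell\Big)-\beta_0D_0+\Big[\Big(\frac{67}9-4\zeta_2\Big)C_A-\frac{10}9n_f\Big]\delta(1-y).
\end{align}
The two entries of $-y\,c_0U_{00}$ are $\Pi_q=2C_FR_q$ and $\Pi_g=4C_A(D_0+R_g)-\beta_0\delta(1-y)$. Hence $y\,k_1=y\,c_1+(\frac32-L)\Pi-D_0\otimes\Pi$. Using
\begin{equation}
D_0\otimes D_0=2D_1-\frac{\ln y}{1-y}-\zeta_2\,\delta(1-y),\qquad
D_0\otimes y^k=y^k\ell+\sum_{j=1}^k\frac{y^{k-j}-y^k}{j},
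\end{equation}
we find that all $\ln y$ and $\zeta_2$ terms cancel:
\begin{align}
y\,k_{1,q}&=-L\,\Pi_q+C_F\,(6-12y+8y^2),\nonumber\\
y\,k_{1,g}&=-L\,\Pi_g+C_A\Big(-4D_1+6D_0+\frac{22}3-22y+16y^2-\frac{40}3y^3\Big)+\Big(\frac{35}{18}C_A-\frac{n_f}9\Big)\delta(1-y).
\label{eq:GNLO}
\end{align}

The gluon result can be tested through three loops by a direct calculation in coordinate space. The $(\as n_f)^l$ terms of $K_{G,g}$ come from $l$ quark loops inserted in the propagator of Eq.~(\ref{eq:treeG}). With $b=-2n_f/3$, these multiply the Euclidean propagator $1/k^2$ by $(\as b)^l\,\partial_u^l(e^{5/3}\mu^2/k^2)^u$ at $u=0$. The Fourier transform turns $(\mu^2/k^2)^u$ into $(\mu^2r^2/4)^u\,\Gamma(1-u)/\Gamma(1+u)$. The two derivatives in Eq.~(\ref{eq:treeG}) supply a further factor $(1-u)(2-u)/2$. Thus, for every $n$,
\begin{equation}
k_{l,g}\big|_{n_f^l}=b^l\,\partial_u^l\,\frac{e^{u(L+5/3-2\gamma_E)}\,\Gamma(3-u)}{2\,\Gamma(1+u)}\bigg|_{u=0}.
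\label{eq:bubble}
\end{equation}
For $l=1$ this is $b(L+\frac16)$, in agreement with Eq.~(\ref{eq:GNLO}). At leading power of $n_f$, only $U_{0j}=(j+1)b$ contributes to Eq.~(\ref{eq:master}), which becomes $k_l=\sum_j\binom lj(-b)^jY_j\,c_{l-j}$. This reproduces Eq.~(\ref{eq:bubble}) if and only if
\begin{equation}
c_{l,g}\big|_{n_f^l}=b^l\,\partial_u^l\,\frac{e^{5u/3}\,\Gamma(m+u)}{\Gamma(m)\,\Gamma(1+u)}\bigg|_{u=0}.
\end{equation}
For $l=2$, the right side is $b^2\{[S_1(n-2)+\frac53]^2-S_2(n-2)\}$. This is the moment of the full $n_f^2$ term in Eq.~(3.9) of Ref.~\cite{Soar}. For $l=3$, its plus distributions are
$n_f^3[\frac89D_2-\frac{80}{27}D_1+(\frac{200}{81}-\frac{16}9\zeta_2)D_0]$,
which agree with Eqs.~(3.19)--(3.21) there.

In the nonsinglet quark channels, we can compare with earlier results. With $s_j=S_j(n-1)$, Eq.~(\ref{eq:N3LO}) gives
\begin{equation}
k_1^A=L\gamma_0+C_F\Big(-2s_1^2-2s_2+2s_1-6+\frac4n-\frac2{n+1}\Big),\qquad
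k_1^T=k_1^A+\frac{4C_F}{n(n+1)} .
\end{equation}
At this order, the same expressions hold for even and odd $n$. The value $K_T(1)=1-C_F\as$ agrees with Eq.~(17) of Ref.~\cite{Zhang}. The difference $k_1^T-k_1^A=4C_F(1-y)$ agrees with their Eq.~(12) for $y<1$. The kernel in Eqs.~(8)--(10) of Ref.~\cite{Sufian} has the moments $k_1^A+4C_F$ for all $n$. This constant difference is removed by the finite axial renormalization factor $Z_5=1-4C_F\as$ \cite{Larin}. Our normalization, $k_1^A(1)=-3C_F$, is the one required by the Gross--Llewellyn Smith sum rule. At two loops, $k_2^A(1)=c_2-4\beta_0(L-1)$ agrees with Eq.~(4.29) of Ref.~\cite{BM}, where the currents are separated by $2x$.

\sect{The lowest moments at N$^4$LO}
High moments are factorially suppressed in Eq.~(\ref{eq:fac}), so data at moderate $\omega$ depend mostly on the first few. The nonsinglet $C_2$ and $C_L$ are known at four loops for even $n\leq10$, and are given for $n_f=4$ in Eqs.~(7) and (8) of Ref.~\cite{C4}. The moment $C_3(1)$ is also known at four loops \cite{BCK}. We evaluate Eq.~(\ref{eq:master}) at the scale where $\kappa_1=0$,
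\begin{equation}
\mu_n=\frac2r\,e^{[\psi(\lambda)+\psi(m)]/2},\qquad
K_X=\Big[1+\frac{\kappa_2}2\cD^2+\frac{\kappa_3}6\cD^3+\frac{3\kappa_2^2+\kappa_4}{24}\cD^4\Big]C_X+O(\as^5),
\label{eq:N4LO}
\end{equation}
where $\psi$ is the digamma function. At this scale, the three-loop anomalous dimensions suffice. For the quark channels, $\mu_2\simeq3.05/r$, which is $2$~GeV at $r=0.3$~fm.

For example, at $n=2$ we have $\kappa_2=\kappa_4=0$, so $K_V=C_V+\frac23(1-\zeta_3)\cD^3C_V$. For $n_f=4$, the moments in Refs.~\cite{moments,C4} and Eq.~(\ref{eq:U}) give
\begin{align}
C_V&=1-0.1768\,\alpha_s-0.3895\,\alpha_s^2-0.8536\,\alpha_s^3-2.504\,\alpha_s^4,\nonumber\\
\cD^3C_V&=-0.4308\,\alpha_s^3-0.8034\,\alpha_s^4 .
\end{align}
The other entries of Table~\ref{tab:K} follow by the same substitution. For $n\leq6$, the four-loop term is below $0.4\%$ of the tree-level term at $\alpha_s=0.2$. At $\alpha_s=0.3$, it reaches $1.9\%$ for $n=2$, almost as large as the three-loop term. Percent accuracy for this moment of $\sigma_V$ therefore calls for separations below about $0.3$~fm.

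\begin{table}[h]
\caption{\label{tab:K}Coefficients of $\alpha_s^l(\mu_n)$ in $K_X(n)$ for $n_f=4$. Nonsinglet rows apply to differences between flavor pairs. The last two rows give the N$^3$LO singlet result, for the sum over pairs divided by $n_f-1$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
 & $n$ & $l=0$ & $l=1$ & $l=2$ & $l=3$ & $l=4$\\ \hline
$A$, nonsinglet & 1 & 1 & $-0.318$ & $-0.329$ & $-0.307$ & $-0.71$\\
$V$, nonsinglet & 2 & 1 & $-0.177$ & $-0.390$ & $-0.796$ & $-2.40$\\
 & 4 & 1 & $0.355$ & $0.267$ & $0.041$ & $-1.71$\\
 & 6 & 1 & $0.798$ & $1.148$ & $1.901$ & $2.33$\\
 & 8 & 1 & $1.165$ & $2.083$ & $4.301$ & $8.67$\\
 & 10 & 1 & $1.478$ & $3.024$ & $7.026$ & $16.70$\\ \hline
$V$, coefficient of $\Sigma$ & 2 & 1 & $-0.177$ & $-0.295$ & $-0.476$ & \\
$V$, coefficient of $g$ & 2 & 0 & $-0.477$ & $-0.718$ & $-1.074$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\sect{Summary}
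We constructed a set of good LCSs that separates all unpolarized PDFs, with the gluon entering at tree level through $\langle\Theta(\xi)\Theta(0)\rangle$. Equation~(\ref{eq:master}) gives their coefficient functions to all orders in terms of DIS coefficients and anomalous dimensions. With existing multiloop results, it yields the full N$^3$LO matching in Eqs.~(\ref{eq:N3LO})--(\ref{eq:conv}) and the N$^4$LO moments in Table~\ref{tab:K}. Together with four-loop evolution \cite{P4}, this supplies the massless perturbative input for a global analysis of these LCSs at N$^3$LO.

The gain in order comes from the choice of observables, and our results do not give higher orders for the Wilson-line gluon correlator. Higher-twist corrections remain of order $r^2$, as in Ref.~\cite{MQ1}. The gluon LCS requires a four-point function with a vacuum subtraction, and its statistical cost remains to be determined in an LQCD calculation.

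\end{document}
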